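\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\hyh}{\mathcal H}

\begin{document}

\title{Comparing list-color functions of hypergraphs with their
chromatic polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [arXiv:2305.02497], Dong and Zhang gave a lower bound for
$P(\hyh,L)-P(\hyh,k)$, where $\hyh$ is a uniform hypergraph with $m$
edges, $L$ is a $k$-assignment of $\hyh$ and $k\ge m-1$. Their bound
shows that the list-color function and the chromatic polynomial of
$\hyh$ agree at every such $k$. In this article, we prove it by a short
induction on $m$, which needs neither inclusion-exclusion nor broken
cycles. The induction carries an upper bound along with the lower
bound, and it does not require $\hyh$ to be uniform.
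\end{abstract}

\section{Introduction}\label{sec1}

Throughout this article, a hypergraph $\hyh=(V,E)$ is finite, its edges
have size at least two, and none of its edges is a subset of another.
It is \textit{$r$-uniform} if all its edges have size $r$. For
$e\in E$, we write $\hyh-e$ for the hypergraph $(V,E\setminus\{e\})$.
The letter $k$ always stands for a member of $\N=\{1,2,\dots\}$, and
$[k]=\{1,\dots,k\}$.

\subsection{Chromatic polynomials and list-color functions}

A \textit{$k$-assignment} $L$ of $\hyh$ gives each vertex $v$ a set
$L(v)\subseteq\N$ of $k$ colors. An \textit{$L$-coloring} of $\hyh$
picks a color from $L(v)$ for each vertex $v$ so that no edge is
monochromatic, and $P(\hyh,L)$ denotes the number of such colorings.
For graphs, coloring from lists goes back to Vizing~\cite{vizing} and
to Erd\H{o}s, Rubin and Taylor~\cite{erdos}.

When every list is $[k]$, the number $P(\hyh,L)$ is the
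\textit{chromatic polynomial} $P(\hyh,k)$, which originates in the work
of Birkhoff~\cite{birk}. The least value of $P(\hyh,L)$ over all
$k$-assignments $L$ is the \textit{list-color function} $P_l(\hyh,k)$.
Thus $P_l(\hyh,k)\le P(\hyh,k)$.

\subsection{Results}

Kostochka and Sidorenko~\cite{Kosto} asked when $P_l(G,k)=P(G,k)$ holds
for a graph $G$. If $G$ has $n$ vertices and $m$ edges, then equality
was proved for all large $k$ by Donner~\cite{Donner}, for $k>n^{10}$ by
Thomassen~\cite{Thomassen}, for $k\ge 1.1346(m-1)$ by Wang, Qian and
Yan~\cite{wang17}, and for $k\ge m-1$ by Dong and Zhang~\cite{DZgraph}.
Recently, Zhang and Dong~\cite{ZD26} proved it for $k\ge 23.41\Delta$
when $G$ has maximum degree $\Delta\ge 3$.

For uniform hypergraphs, the condition $k\ge 1.1346(m-1)$ was shown to
be sufficient in~\cite{wang20}, and Dong and Zhang improved it as
follows (see also~\cite{DZIII} for a weaker inequality). For any
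non-empty set $X$ of vertices, put
\[
L(X)=\bigcap_{v\in X}L(v)
\qquad\text{and}\qquad
\alpha(X,L)=k-|L(X)|.
\]

\begin{theo}[\cite{DZ}]\label{th-DZ}
Suppose that $\hyh=(V,E)$ is connected and $r$-uniform, with $r\ge2$,
$|V|=n$ and $|E|=m\ge5$. If $k\ge m-1$, then every $k$-assignment $L$
of $\hyh$ satisfies
\[
P(\hyh,L)-P(\hyh,k)\ge (k-m+1)k^{n-r-1}\sum_{e\in E}\alpha(e,L),
\]
and consequently $P_l(\hyh,k)=P(\hyh,k)$.
\end{theo}

The proof in~\cite{DZ} expands both counts by the broken-cycle theorem
of Trinks~\cite{Trinks14} and its list version~\cite{wang20}. It
estimates the odd and even terms separately, counts the edge sets that
contribute, and then minimizes an auxiliary function. We shall instead
remove one edge at a time. Contraction destroys uniformity, and the
contracted hypergraph enters with a minus sign. So the statement
suited to induction allows edges of different sizes and bounds the
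difference from both sides.

For a hypergraph $\hyh=(V,E)$ with a $k$-assignment $L$, define
\[
D(\hyh,L)=P(\hyh,L)-P(\hyh,k)
\qquad\text{and}\qquad
W(\hyh,L)=\sum_{e\in E}\alpha(e,L)\,k^{|V|-|e|}.
\]

\begin{theo}\label{th-main}
Let $\hyh$ be a hypergraph with $m\ge0$ edges. If $k\ge m-1$, then
every $k$-assignment $L$ of $\hyh$ satisfies
\begin{equation}\label{eq-main}
\frac{k-m+1}{k}\,W(\hyh,L)\le D(\hyh,L)\le W(\hyh,L),
\end{equation}
and consequently $P_l(\hyh,k)=P(\hyh,k)$.
\end{theo}

If $\hyh$ is $r$-uniform with $n$ vertices, then
$W(\hyh,L)=k^{n-r}\sum_{e\in E}\alpha(e,L)$, and the first inequality
in (\ref{eq-main}) is exactly the inequality of Theorem~\ref{th-DZ}.
Hence Theorem~\ref{th-DZ} follows, without the assumptions that $\hyh$
is connected and $m\ge5$. We are not aware of an earlier statement of
the non-uniform case or of the upper bound.

We obtain a recurrence for $D(\hyh,L)$ in Section~\ref{sec2} and deduce
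Theorem~\ref{th-main} from it in Section~\ref{sec3}. The proof relies
on no outside result, but some of its ingredients have precedents.
Deletion and contraction for list-colorings go back to
Donner~\cite{Donner}; see also~\cite{Thomassen}. Identity
(\ref{eq-list}) below is a version for arbitrary lists of the
recurrence of Averbouch, Godlin and Makowsky~\cite{AGM} for the
bivariate chromatic polynomial of Dohmen, P\"onitz and
Tittmann~\cite{DPT}. That recurrence was extended to hypergraphs by
White~\cite{White} and Trinks~\cite{Trinks12}. Inequality
(\ref{eq-sub}) is the two-edge case of a lemma in~\cite{wang20}.

\section{A recurrence for $P(\hyh,L)-P(\hyh,k)$}\label{sec2}

In this section, we fix a hypergraph $\hyh=(V,E)$ with $n$ vertices and
$m\ge1$ edges, a $k$-assignment $L$ of $\hyh$, and an edge $e$. Suppose
that $s$ of the other edges are disjoint from $e$ and $t$ of them meet
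$e$, so that $s+t=m-1$. For $f\in E$, write
$w(f)=\alpha(f,L)k^{n-|f|}$. Then
\begin{equation}\label{eq-W}
W(\hyh,L)=W(\hyh-e,L)+w(e).
\end{equation}

Identify the vertices of $e$ to a new vertex $z$. Each edge $f\ne e$
then becomes
\[
f'=\begin{cases}
f, & \text{if } f\cap e=\emptyset;\\
(f\setminus e)\cup\{z\}, & \text{otherwise},
\end{cases}
\]
and $|f'|\ge2$ because $f\not\subseteq e$. Let $\hyh/e$ be the
hypergraph on $(V\setminus e)\cup\{z\}$ whose edges are the
inclusion-minimal members of the set $\{f':f\in E\setminus\{e\}\}$. It
has at most $m-1$ edges, and a coloring makes none of them
monochromatic if and only if it makes no $f'$ monochromatic.

The natural list for $z$ is $L(e)$, which is $\alpha(e,L)$ colors
short. We fill it up with a set $N$ of $\alpha(e,L)$ new colors, none
of which occurs in any list of $L$. This gives a $k$-assignment $L'$ of
$\hyh/e$:
\[
L'(z)=L(e)\cup N,\qquad L'(v)=L(v)\quad\text{for } v\in V\setminus e.
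\]

\begin{lem}\label{le-rec}
We have $D(\hyh,L)=D(\hyh-e,L)-D(\hyh/e,L')+R$, where
\[
\frac{k-s}{k}\,w(e)\le R\le w(e).
\]
\end{lem}

\begin{proof}
Let $Q$ be the number of ways to color $V\setminus e$ from the lists so
that none of the $s$ edges disjoint from $e$ is monochromatic (so $Q=1$
if $V=e$).

We sort the $L'$-colorings of $\hyh/e$ by the color of $z$. Those in
which it lies in $L(e)$ correspond to the $L$-colorings of $\hyh-e$
that are constant on $e$, so there are $P(\hyh-e,L)-P(\hyh,L)$ of them.
If the color of $z$ lies in $N$, then no $f'$ containing $z$ can be
monochromatic, so there are $\alpha(e,L)Q$ colorings of this kind.
Therefore
\begin{equation}\label{eq-list}
P(\hyh,L)=P(\hyh-e,L)-P(\hyh/e,L')+\alpha(e,L)Q.
\end{equation}
When all lists are $[k]$, this reads
$P(\hyh,k)=P(\hyh-e,k)-P(\hyh/e,k)$. Subtracting gives the recurrence,
with $R=\alpha(e,L)Q$.

There are $k^{n-|e|}$ ways to color $V\setminus e$ from the lists, and
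each of the $s$ edges is monochromatic in at most a fraction $1/k$ of
them. Thus $(1-s/k)k^{n-|e|}\le Q\le k^{n-|e|}$, and the bounds on $R$
follow.
\end{proof}

\begin{lem}\label{le-con}
We have $k\,W(\hyh/e,L')\le W(\hyh-e,L)+t\,w(e)$.
\end{lem}

\begin{proof}
For each edge $f\ne e$, put $w'(f)=\alpha(f',L')k^{n-|e|+1-|f'|}\ge0$.
As $\hyh/e$ has $n-|e|+1$ vertices,
$W(\hyh/e,L')\le\sum_{f\ne e}w'(f)$.

If $f\cap e=\emptyset$, then $w'(f)=k^{1-|e|}w(f)\le w(f)/k$.

Otherwise, take $u\in e\cap f$. Since $f\setminus e\ne\emptyset$ and
the colors in $N$ are new, $L'(f')=L(e)\cap L(f)$. Both $L(e)$ and
$L(f)$ are subsets of the $k$-set $L(u)$, so
\begin{equation}\label{eq-sub}
\alpha(f',L')=k-|L(e)\cap L(f)|\le\alpha(e,L)+\alpha(f,L).
\end{equation}
Moreover, $|e|+|f'|-1=|e\cup f|$. This exceeds both $|e|$ and $|f|$,
because neither edge contains the other. Hence
\[
w'(f)\le\bigl(\alpha(e,L)+\alpha(f,L)\bigr)k^{n-|e\cup f|}
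\le\frac{w(e)+w(f)}{k}.
\]
The second case occurs for $t$ edges, and summing over all $f\ne e$
proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}\label{sec3}

We fix $k$ and prove (\ref{eq-main}) by induction on $m$. If $m=0$,
then $D(\hyh,L)=W(\hyh,L)=0$.

Now let $1\le m\le k+1$, choose any edge $e$, and adopt the notation of
Section~\ref{sec2}. Write $W_0=W(\hyh-e,L)$. Since $\hyh-e$ has $m-1$
edges and $\hyh/e$ has at most $m-1\le k$ edges, the induction
hypothesis yields
\[
\frac{k-m+2}{k}\,W_0\le D(\hyh-e,L)\le W_0
\quad\text{and}\quad
0\le D(\hyh/e,L')\le W(\hyh/e,L').
\]
By Lemma~\ref{le-rec} and (\ref{eq-W}),
\[
D(\hyh,L)\le W_0+w(e)=W(\hyh,L).
\]
In the other direction, Lemmas~\ref{le-rec} and~\ref{le-con} and the
equality $s+t=m-1$ give
\begin{align*}
k\,D(\hyh,L)
&\ge (k-m+2)W_0-\bigl(W_0+t\,w(e)\bigr)+(k-s)\,w(e)\\
&=(k-m+1)\bigl(W_0+w(e)\bigr)\\
&=(k-m+1)\,W(\hyh,L).
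\end{align*}
This proves (\ref{eq-main}). In particular, $P(\hyh,L)\ge P(\hyh,k)$
for every $k$-assignment $L$, and so $P_l(\hyh,k)=P(\hyh,k)$.
\qed

\section{Further study}

The term $m-1$ in the factor $k-(m-1)$ of (\ref{eq-main}) cannot be
replaced by a smaller number independent of $k$, even for connected
$r$-uniform hypergraphs. To see this, take a set $K$ of $r-1$ vertices,
further vertices $u_1,\dots,u_m$, and the edges $e_i=K\cup\{u_i\}$ for
$i\in[m]$. Give $u_1$ a list disjoint from $[k]$, and give every other
vertex the list $[k]$. Then $W(\hyh,L)=k^m$ and
\[
D(\hyh,L)=P(\hyh-e_1,k)-P(\hyh,k)=k(k-1)^{m-1},
\]
so $D(\hyh,L)/W(\hyh,L)=1-(m-1)/k+O(k^{-2})$ as $k\to\infty$.

The equality $P_l(\hyh,k)=P(\hyh,k)$ may nevertheless hold for much
smaller $k$. Dong and Zhang~\cite{DZ} asked whether $k\ge|V|$ is always
enough, and our argument does not settle this.

\end{document}
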